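\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Arithmeticity of irreducible affine lattices]{Arithmeticity of irreducible affine lattices \\ in products of at least three factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an arithmeticity theorem for discrete subgroups of a product of $n \geq 3$ totally disconnected locally compact abelian groups. The subgroup is required to be irreducible and invariant under $n$ commuting finitely generated groups, each acting boundedly on all factors but one. It then contains an $S$-arithmetic lattice over a global function field. Neither linearity nor finite covolume is assumed. It follows that every irreducible affine lattice with at least three factors belongs to an infinite ascending chain of lattices. Arithmeticity fails for $n=2$: we construct an irreducible affine lattice that is not residually finite.
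\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Margulis \cite{Mar}, an irreducible lattice in a product of at least two non-compact simple algebraic groups over local fields is arithmetic. Arithmeticity persists in products of more general locally compact groups, provided one factor is a Lie or algebraic group, or the lattice has a suitable linear representation; see \cite{BMZ, CM, BFS}. Without such an input it fails for two factors: Wise \cite{Wise} and Burger--Mozes \cite{BM} have constructed cocompact lattices in products of two trees that are not residually finite.

With three factors or more, the picture seems to be different. As far as we know, every known cocompact lattice in a product of at least three trees, with injective projections, is arithmetic (see \cite{Cap} for a survey, and \cite{Radu} for a non-existence result in small degree). This raises the question whether the number of factors alone can force a global field to appear. We do not settle that question for products of trees. We answer it for the class of affine lattices.

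That class was brought to the fore by Caprace--Vast \cite{CV}. Starting from a global function field $K$ and disjoint finite sets of places $S_1, \dots, S_n$ with union $S$, they embed the group $\OO_S \rtimes (\OO_{S_1}^* \cdots \OO_{S_n}^*)$ as an irreducible lattice in a product of $n$ factors. An extra place of $K$ then provides an infinite ascending chain of such lattices. We shall keep the shape of their construction but forget the field, and replace the unit groups by arbitrary finitely generated groups.

Let $n \geq 2$, let $H_1, \dots, H_n$ be finitely generated groups, and set
$$H = H_1 \times \dots \times H_n \qquad \text{and} \qquad H_{\neq i} = \prod_{j \neq i} H_j.$$
For each $i$, let $V_i$ be a totally disconnected locally compact (\textbf{tdlc}) abelian group on which $H$ acts by topological automorphisms. A subgroup of $V_i$ is called \textbf{admissible} if it is compact, open and $H_{\neq i}$-invariant. If each $V_i$ is the union of its admissible subgroups, we say that $V = V_1 \times \dots \times V_n$ is an \textbf{affine system} with $n$ factors. We write $p_i \colon V \to V_i$ for the projection, and we call $H$-invariant subgroups \textbf{submodules}. A submodule $M \leq V$ is \textbf{irreducible} if $M \neq 0$ and, for each $i$, every non-zero element of $M$ has an infinite $H_i$-orbit. If $M$ is discrete and the $V_i$ have no non-zero compact submodule, this says exactly that $M$ is non-zero and projects injectively to each factor (see Lemma~\ref{lem:basic}).

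A submodule $N \leq V$ is called \textbf{arithmetic} if there exist a global function field $K$, pairwise disjoint non-empty finite sets $S_1, \dots, S_n$ of places of $K$ with union $S$, a representation $H \to \GL_d(K)$ with $d \geq 1$, and an $H$-equivariant injective homomorphism $\iota \colon N \to K^d$, such that the following hold for all $i$.
\begin{enumerate}[label=(A\arabic*)]
\item $\iota(N)$ is a finitely generated $\OO_S$-submodule of $K^d$ containing $\OO_S^d$.
\item The image of $H_i$ in $\GL_d(K_v)$ is relatively compact for every place $v \notin S_i$.
\item There is a continuous open surjective homomorphism $\pi_i \colon \overline{p_i(N)} \to \prod_{v \in S_i} K_v^d$ with compact kernel, such that $\pi_i \circ p_i$ is the diagonal map induced by $\iota$.
\end{enumerate}
In that case $N$ is a cocompact lattice in $\prod_i \overline{p_i(N)}$. Our main result is the following.

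\begin{thm}[See Theorem~\ref{thm:arith} and Corollary~\ref{cor:simple}]\label{thm:main}
Let $V$ be an affine system with $n \geq 3$ factors, and let $M \leq V$ be an irreducible discrete submodule. Then $M$ contains an arithmetic submodule $N$.

If each $V_i$ has no closed submodule other than $0$ and $V_i$, then $N$ has finite index in $M$, and $M$ is a cocompact lattice in $V$.
\end{thm}

The field, its places and the linear representation are all part of the conclusion, and so is the lattice property. When $H$ is abelian, the description of irreducible modules by global fields is a matter of commutative algebra, and is well known in the theory of algebraic $\ZZ^d$-actions; see Einsiedler--Lind \cite{EL}. The point of Theorem~\ref{thm:main} is that the groups $H_i$ are arbitrary, and that the $V_i$ are not assumed to be vector spaces over local fields.

It follows that the ascending chains found in \cite{CV} are not a feature of special examples. Let us call \textbf{affine pair} a pair $(G, V)$, where $G$ is a compactly generated tdlc group without non-trivial compact normal subgroup, and $V \neq 1$ is a closed abelian normal subgroup, which is a union of compact subgroups, such that $G/V$ has a compact open normal subgroup. The extension need not split.

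\begin{thm}[See Theorem~\ref{thm:chains}]\label{thm:intro-chains}
Let $(G_1, V_1), \dots, (G_n, V_n)$ be affine pairs, with $n \geq 3$. Let $\Lambda \leq G_1 \times \dots \times G_n$ be a cocompact lattice that projects injectively to each factor, and meets $V_1 \times \dots \times V_n$ in a cocompact subgroup. Then $\Lambda$ is the first term of an infinite strictly ascending chain of lattices in $G_1 \times \dots \times G_n$.
\end{thm}

The hypothesis $n \geq 3$ in Theorem~\ref{thm:main} is sharp. The following is an affine counterpart of the examples of Wise and Burger--Mozes.

\begin{thm}[See Theorem~\ref{thm:two}]\label{thm:intro-two}
There is an affine system $V_1 \times V_2$, where $H_1$ and $H_2$ are free of rank two, containing an irreducible cocompact lattice $M$ that is a simple $H$-module. In particular $M$ has no arithmetic submodule. The group $M \rtimes H$ is not residually finite, and is a cocompact lattice with dense injective projections in a product of two compactly generated tdlc groups.
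\end{thm}

The proof of Theorem~\ref{thm:main} uses three factors at a time, and only two of them play the same role. One factor, say $H_3$, serves to show that on a suitable submodule, an element of the group algebra of $H_1 \times H_2$ is determined by its values on a fixed finite set. The discreteness of $M$ then shows that the growth of the algebra generated by $H_1$ and $H_2$ is controlled by the \emph{sum} of their individual growths, rather than by the product. The resulting linear relations force each of the two algebras to satisfy a polynomial identity, and the field $K$ is generated by the centres. The last step of the count is in the spirit of the theorem of Burchnall--Chaundy \cite{BC} on commuting differential operators.

\section{Subrings of global function fields}

We first collect the number theory that will be needed. Let $K$ be a global function field of characteristic $p$. For a place $v$, let $K_v$ be the completion and $\mathcal R_v \subset K_v$ be its valuation ring. For a finite set of places $T$, we set
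$$\OO_T = \{x \in K \mid v(x) \geq 0 \text{ for all } v \notin T\} \qquad \text{and} \qquad A_T = \prod_{v \in T} K_v.$$
The ring $\OO_T$ is finite if $T$ is empty. Otherwise it is a Dedekind domain with fraction field $K$, which is not a field and whose proper quotients are finite.

\begin{prop}\label{prop:weil}
Let $T = T_1 \sqcup T_2$, where $T_1$ and $T_2$ are finite and non-empty.
\begin{enumerate}[label=(\roman*)]
\item $\OO_{T_1}$ is a cocompact lattice in $A_{T_1}$, and $\OO_T$ is dense in $A_{T_1}$.
\item $\OO_{T_1} + \OO_{T_2}$ has finite index in $\OO_T$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), see \cite[Chapter~IV, \S2]{Weil} or \cite[Proposition~2.1]{CV}. The group $\OO_T/\OO_{T_2}$ embeds in $A_{T_1}/\prod_{v \in T_1} \mathcal R_v$. The image of $\OO_{T_1}$ in the latter group has finite index by (i), whence (ii).
\end{proof}

\begin{lem}\label{lem:orders}
Let $Z \subset K$ be an infinite finitely generated subring, and let $T$ be the set of places $v$ such that $Z \not\subset \mathcal R_v$. Then $T$ is finite and non-empty, and $\OO_T$ is a finitely generated $Z$-module. Moreover, if $X \leq K^d$ is a finitely generated $Z$-submodule such that $K^d/X$ is a torsion $Z$-module, then $X$ is commensurable with $\OO_T^d$.
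\end{lem}
\begin{proof}
The set $T$ consists of the poles of a finite generating set of $Z$, and some generator is transcendental over $\FF_p$. So $T$ is finite and non-empty, and $K$ is a finite extension of $\Frac(Z)$. The integral closure of $Z$ in $K$ is the intersection of the valuation rings containing $Z$, namely $\OO_T$. It is a finitely generated $Z$-module by Noether's theorem on the finiteness of integral closure. Finally, the quotients of $X$ and of $\OO_T^d$ by their intersection are finitely generated torsion $Z$-modules. They are finite, since $Z$ is a one-dimensional domain that is finitely generated over $\FF_p$.
\end{proof}

\section{Rigid submodules}\label{sec:rigid}

Let $V$ be an affine system with $n \geq 2$ factors. A finite sum of admissible subgroups of $V_i$ is admissible. Hence every compact subset of $V_i$ lies in an admissible subgroup. Any two admissible subgroups of $V_i$ are commensurable. Given a submodule $N \leq V$ and a subgroup $O \leq V_i$, we write
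$$N(O) = N \cap p_i^{-1}(O).$$

\begin{lem}\label{lem:basic}
Let $M \leq V$ be a non-zero discrete submodule.
\begin{enumerate}[label=(\roman*)]
\item $M$ is a torsion group.
\item Assume that $M$ is irreducible. If $X \leq M$ is an $H_k$-invariant subgroup such that $p_k(X)$ is relatively compact, then $X = 0$. In particular $p_k$ is injective on $M$.
\item Assume that for each $k$, the map $p_k$ is injective on $M$ and $V_k$ has no non-zero compact submodule. Then $M$ is irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Every element of $V$ lies in a compact subgroup, whose intersection with $M$ is finite.

(ii) Let $x \in X$. For $j \neq k$, the set $p_j(H_k x)$ lies in any admissible subgroup containing $p_j(x)$. The set $p_k(H_k x)$ is relatively compact by hypothesis. Thus $H_k x$ is a relatively compact subset of the discrete group $M$. It is therefore finite, and $x = 0$.

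(iii) If $H_k x$ is finite, then $p_k(H_k x)$ lies in an admissible subgroup, which then contains $p_k(Hx)$. Hence $p_k(x)$ lies in a compact submodule, and $x=0$.
\end{proof}

From now on, and until the end of Section~\ref{sec:arith}, we let $M \leq V$ be an irreducible discrete submodule. Every non-zero submodule of $M$ is again irreducible and discrete. By Lemma~\ref{lem:basic}(i), some non-zero submodule of $M$ has prime exponent. We fix such a prime $p$.

A non-zero submodule $N \leq M$ of exponent $p$ is called \textbf{rigid} if the following two conditions hold for every $k \in \{1, \dots, n\}$.
\begin{enumerate}[label=(R\arabic*)]
\item If $r \in \FF_p[H_{\neq k}]$ annihilates a non-zero submodule of $N$, then $rN = 0$.
\item Every non-zero submodule of $N$ has a finite subset $F$ such that any $r \in \FF_p[H_{\neq k}]$ with $rF = 0$ satisfies $rN = 0$.
\end{enumerate}
Of course (R2) implies (R1); it will be convenient to refer to them separately. Every non-zero submodule of a rigid module is rigid.

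\begin{prop}\label{prop:rigid}
The module $M$ has a rigid submodule.
\end{prop}
\begin{proof}
For each $k$, choose a finite symmetric generating set $\Sigma_k$ of $H_k$ containing the identity, and an admissible subgroup $O_k \leq V_k$. Set $O_k^- = \bigcap_{s \in \Sigma_k} sO_k$. Given a submodule $P \leq M$, let $E_k(P)$ be the image of $P(O_k)$ in the finite group $O_k/O_k^-$, and set
$$P^{(k)} = \sum_{h \in H_k} hP(O_k).$$
This is a submodule of $P$, since $P(O_k)$ is $H_{\neq k}$-invariant.

We observe that $P^{(k)} \neq 0$ whenever $P \neq 0$. Indeed, there is an admissible subgroup $O \leq V_k$ such that $P(O) \neq 0$. The group $P(O)$ is $H_{\neq k}$-invariant, hence infinite by irreducibility, and it is commensurable with $P(O_k)$.

Among the non-zero submodules of $M$ of exponent $p$, choose $P$ so as to minimize $\sum_k |E_k(P)|$. Then every non-zero submodule $P' \leq P$ satisfies $E_k(P') = E_k(P)$ for all $k$.

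We claim that if $F \subset P(O_k)$ maps onto $E_k(P)$, and if $r \in \FF_p[H_{\neq k}]$ satisfies $rF = 0$, then $rP^{(k)} = 0$. Indeed, we have $P(O_k) = F + P(O_k^-)$. Hence the group $X = rP(O_k)$ is equal to $rP(O_k^-)$. Since $r$ commutes with $H_k$, we obtain
$$sX = r\,sP(O_k^-) \leq rP(O_k) = X \qquad \text{for all } s \in \Sigma_k.$$
Thus $X$ is $H_k$-invariant. Moreover $p_k(X) \leq O_k$. Lemma~\ref{lem:basic}(ii) yields $X=0$. The claim follows, again because $r$ commutes with $H_k$.

Now set $P_0 = P$ and $P_k = (P_{k-1})^{(k)}$ for $k=1, \dots, n$. The module $N = P_n$ is non-zero, and is contained in $P^{(k)}$ for all $k$. If $P' \leq N$ is a non-zero submodule, then $P'(O_k)$ contains a finite set $F$ that maps onto $E_k(P)$. By the claim, that set is as required in (R2).
\end{proof}

\section{Polynomial identities}\label{sec:PI}

Let $N \leq M$ be a rigid submodule. We denote by $R_i$ the image of $\FF_p[H_i]$ in $\End(N)$, and by $Z_i$ the centre of $R_i$. The rings $R_1, \dots, R_n$ are finitely generated and commute with one another. They are infinite by irreducibility. By (R1), they do not change when $N$ is replaced by a non-zero submodule. All dimensions are taken over $\FF_p$.

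\begin{lem}\label{lem:prime}
Each ring $R_i$ is prime. Moreover, if $i \neq j$ and if $a \in R_i$ and $b \in R_j$ are both non-zero, then $ab \neq 0$.
\end{lem}
\begin{proof}
Let $0 \neq a \in R_i$. Then $R_i a N$ spans a non-zero submodule of $N$. It is annihilated by every $a' \in R_i$ with $a'R_i a = 0$, and by every $b \in R_j$ with $ab=0$. By (R1), such elements $a'$ and $b$ vanish.
\end{proof}

The next lemma is the only place where three factors are needed. Given subspaces $A, B$ of a ring, we write $AB$ for the span of the products.

\begin{lem}\label{lem:growth}
Assume that $n \geq 3$, and let $i \neq j$. Let $A \leq R_i$ and $B \leq R_j$ be finite-dimensional subspaces containing $1$. Then there is a constant $c$ such that
$$\dim (A^l B^m) \leq c \big(\dim A^l + \dim B^m\big) \qquad \text{for all } l, m \geq 1.$$
\end{lem}
\begin{proof}
Choose $k \notin \{i, j\}$, and let $F \subset N$ be a finite set afforded by (R2) for that index. Every element of $A^lB^m$ is induced by an element of $\FF_p[H_{\neq k}]$, and is thus determined by its values on $F$. Denoting by $Y$ the span of $A^lB^mF$, we obtain
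\begin{equation}\label{eq:eval}
\dim(A^lB^m) \leq |F| \dim Y.
\end{equation}

For each $t \in \{1, \dots, n\}$, choose an admissible subgroup $O_t$ containing $p_t(F)$, and set $L_t = N(O_t)$. The group $L_t$ is $R_u$-invariant for $u \neq t$, and $L_0 = \bigcap_t L_t$ is finite because $N$ is discrete. Since $A$ and $B$ commute, we have
$$Y \leq A^l L_i \cap B^m L_j \cap \bigcap_{t \neq i, j} L_t.$$
Hence the natural map $Y \to A^lL_i/L_i \oplus B^mL_j/L_j$ has its kernel in $L_0$.

The $H_i$-translates of $L_i$ are commensurable with $L_i$. Therefore $AL_i = L_i + D$ for some finite subspace $D \leq N$. By induction we have $A^lL_i = L_i + A^{l-1}D$, so that
$$\dim(A^lL_i/L_i) \leq \dim D \cdot \dim A^l.$$
The same argument applies to $B$ and $L_j$. The lemma now follows from \eqref{eq:eval}.
\end{proof}

We shall use the following results from ring theory.

\begin{thm}\label{thm:rings}
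Let $R$ be a prime ring with centre $Z$, which is finitely generated as an algebra over a field.
\begin{enumerate}[label=(\roman*)]
\item If $R$ satisfies a polynomial identity, then $R$ embeds in $R \otimes_Z \Frac(Z)$, and the latter is finite-dimensional over $\Frac(Z)$.
\item If $R$ has Gelfand--Kirillov dimension one, then $R$ is a finitely generated $Z$-module, and $Z$ is a finitely generated algebra.
\end{enumerate}
\end{thm}
\begin{proof}
Assertion (i) is Posner's theorem, see \cite[Theorem~13.6.5]{MR}. The first part of (ii) is due to Small--Warfield \cite{SW}. The second part follows from the first by the Artin--Tate lemma, see \cite[\S 13.9]{MR}.
\end{proof}

\begin{prop}\label{prop:centre}
Assume that $n \geq 3$. The following assertions hold for all $i \neq j$.
\begin{enumerate}[label=(\roman*)]
\item $R_i$ satisfies a polynomial identity.
\item $Z_i$ contains an element $z_i$ that is transcendental over $\FF_p$.
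\item The ring $Z_iZ_j$ is a domain, and every element of $Z_i$ is algebraic over $\FF_p(z_j)$.
\item $Z_i$ is a finitely generated ring, and $R_i$ is a finitely generated $Z_i$-module.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Choose $A$ and $B$ as in Lemma~\ref{lem:growth}, generating $R_i$ and $R_j$ respectively, and fix an integer $r > c$. Let $a_1, \dots, a_r \in R_i$. These elements belong to $A^l$ for some $l$. Since $R_j$ is infinite, we have
$$r \dim B^m > c\big(\dim A^l + \dim B^m\big) \geq \dim(A^lB^m)$$
for all large $m$. Hence there are $b_1, \dots, b_r \in R_j$, not all zero, with $\sum_\nu a_\nu b_\nu = 0$. After renumbering, we may assume that $b_1 \neq 0$.

The standard polynomial
$$s_r(X_1, \dots, X_r) = \sum_{\sigma \in \mathrm{Sym}(r)} \mathrm{sgn}(\sigma) X_{\sigma(1)} \cdots X_{\sigma(r)}$$
is multilinear, and vanishes when two of its arguments are equal. Since each $b_\nu$ commutes with $R_i$, we get
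$$0 = s_r\Big(\sum_\nu a_\nu b_\nu, a_2, \dots, a_r\Big) = \sum_\nu s_r(a_\nu, a_2, \dots, a_r) b_\nu = s_r(a_1, \dots, a_r) b_1.$$
Lemma~\ref{lem:prime} yields $s_r(a_1, \dots, a_r) = 0$. As $r$ does not depend on the $a_\nu$, the ring $R_i$ satisfies the identity $s_r$.

(ii) By (i), Lemma~\ref{lem:prime} and Theorem~\ref{thm:rings}(i), the ring $R_i$ embeds in a matrix algebra over $\Frac(Z_i)$. Being finitely generated, it embeds in a matrix ring over a finitely generated subring $C_i$ of $\Frac(Z_i)$. If $Z_i$ were algebraic over $\FF_p$, then $C_i$ would be finite, and so would be $R_i$.

(iii) The kernel in $N$ of an element of $Z_iZ_j$ is a submodule. By (R1), applied to an index $k \notin \{i,j\}$, every non-zero element of $Z_iZ_j$ is injective on $N$. So $Z_iZ_j$ is a domain. Given $z \in Z_i$, we apply Lemma~\ref{lem:growth} to $A = \FF_p + \FF_p z$ and $B = \FF_p + \FF_p z_j$. The $(m+1)^2$ monomials $z^a z_j^b$ with $0 \leq a, b \leq m$ span a space of dimension at most $2c(m+1)$. They are thus linearly dependent for large $m$.

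(iv) By (ii) and (iii), the field $\Frac(Z_i)$ has transcendence degree one. Hence $C_i$, and therefore also $R_i$, has Gelfand--Kirillov dimension at most one. Equality holds for $R_i$, which is infinite and finitely generated. We conclude by Theorem~\ref{thm:rings}(ii).
\end{proof}

\section{Arithmeticity}\label{sec:arith}

We have now obtained commutative rings of dimension one acting on $N$. It remains to recognize the factors $V_i$ in terms of places.

\begin{thm}\label{thm:arith}
If $n \geq 3$, then every irreducible discrete submodule $M \leq V$ contains an arithmetic submodule.
\end{thm}
\begin{proof}
Let $N \leq M$ be rigid, see Proposition~\ref{prop:rigid}, and keep the notation of Section~\ref{sec:PI}. We shall replace $N$ several times by a non-zero submodule; this does not affect the rings $R_i$ and $Z_i$. Let $Z$ be the subring of $\End(N)$ generated by $Z_1, \dots, Z_n$. It is commutative and finitely generated, and it commutes with $H$.

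\medskip
\emph{Step 1: the field.} We may assume that $N$ is a cyclic module. It is then a finitely generated $Z$-module by Proposition~\ref{prop:centre}(iv). Let $\mathfrak p$ be maximal among the annihilators in $Z$ of non-zero elements of $N$. It is a prime ideal, and $\{x \in N \mid \mathfrak p x = 0\}$ is a non-zero submodule that is torsion-free over $Z/\mathfrak p$. We replace $N$ by that submodule. Now $Z$ is a domain, and $N$ is a finitely generated torsion-free $Z$-module.

By Proposition~\ref{prop:centre}(iii), the finitely generated field $K = \Frac(Z)$ has transcendence degree one over $\FF_p$. It is thus a global function field. The group $H$ acts linearly on the finite-dimensional $K$-vector space $W = N \otimes_Z K$, which contains $N$.

Let $S_i$ be the set of places $v$ of $K$ such that $Z_i \not\subset \mathcal R_v$, and let $S = \bigcup_i S_i$. By Lemma~\ref{lem:orders}, each $S_i$ is finite and non-empty, and $\OO_S$ is a finitely generated $Z$-module. Hence some non-zero ideal $\mathfrak c$ of $\OO_S$ is contained in $Z$. Replacing $N$ by $\mathfrak cN$, we may assume that $N$ is a finitely generated $\OO_S$-submodule of $W$. We identify $W$ with $K^d$ by means of a basis contained in $N$. Then (A1) holds, and $N$ contains $\OO_S^d$ with finite index. For $v \notin S_i$, the ring $R_i$ is a finitely generated module over $Z_i \subset \mathcal R_v$, so it is bounded in $\mathrm M_d(K_v)$. This proves (A2).

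\medskip
\emph{Step 2: the sets $S_i$ are pairwise disjoint.} Choose admissible subgroups $O_i \leq V_i$ and set $L_i = N(O_i)$. Let $Z_{\neq i}$ be the ring generated by the $Z_j$ with $j \neq i$, and let $T_i = \bigcup_{j \neq i} S_j$. Then $L_i$ is a $Z_{\neq i}$-module. The module $N/L_i$ is a union of finite $Z_{\neq i}$-modules, because $V_i$ is the union of its admissible subgroups. It is therefore torsion. So is $K^d/N$, since $K$ is algebraic over $\Frac(Z_{\neq i})$. As $K^d$ is finite-dimensional over $\Frac(Z_{\neq i})$, we find a finitely generated $Z_{\neq i}$-submodule $X_i \leq L_i$ such that $K^d/X_i$ is torsion. By Lemma~\ref{lem:orders}, the group $X_i$ is commensurable with $\OO_{T_i}^d$.

The intersection $\bigcap_i L_i$ is finite, since $N$ is discrete. Hence $\bigcap_i \OO_{T_i}$ is finite, which means that $\bigcap_i T_i$ is empty. A place lying in two of the sets $S_j$ would lie in every $T_i$. Thus the $S_j$ are pairwise disjoint, and $T_i = S \setminus S_i$.

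\medskip
\emph{Step 3: $L_i$ is commensurable with $\OO^d_{S \setminus S_i}$.} The group $Y_i = \bigcap_{j \neq i} X_j$ is commensurable with $\OO_{S_i}^d$. By Proposition~\ref{prop:weil}(ii), the sum $X_i + Y_i$ has finite index in $N$. Hence
$$L_i \cap (X_i + Y_i) = X_i + (L_i \cap Y_i)$$
has finite index in $L_i$. The group $L_i \cap Y_i$ is contained in $\bigcap_j L_j$, so it is finite. Therefore $X_i$ has finite index in $L_i$.

\medskip
\emph{Step 4: the factors.} Let $D_i$ be the closure of the diagonal image of $N$ in $V_i \times A_{S_i}^d$, and let $C_i = \prod_{v \in S_i} \mathcal R_v^d$. By Step~3, the preimages of $O_i$ and of $C_i$ in $N$ are commensurable. Both are thus relatively compact in $D_i$. Their closures are the preimages of $O_i$ and of $C_i$ in $D_i$. It follows that the projections of $D_i$ to $V_i$ and to $A_{S_i}^d$ are proper. So they have compact kernel and closed image, and they are open onto their image.

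The image of the first projection is $\overline{p_i(N)}$. The second projection is surjective by Proposition~\ref{prop:weil}(i). The kernel of the first is a compact $H$-invariant subgroup of $A_{S_i}^d$, hence it is stable under multiplication by the scalars in $Z_i$. For each $v \in S_i$, some element of $Z_i$ has a pole at $v$. Therefore that kernel is trivial, and $D_i$ is isomorphic to $\overline{p_i(N)}$. The second projection is now a map $\pi_i$ as required in (A3).
\end{proof}

\begin{cor}\label{cor:simple}
Let $n \geq 3$ and let $M \leq V$ be an irreducible discrete submodule. Assume that one of the following conditions holds.
\begin{enumerate}[label=(\roman*)]
\item Every non-zero submodule of $M$ has finite index.
\item For each $i$, the only closed submodules of $V_i$ are $0$ and $V_i$.
\end{enumerate}
Then $M$ has an arithmetic submodule of finite index. In case {\rm (ii)}, the maps $\pi_i$ identify $V$ with $A_S^d$, and $M$ is a cocompact lattice in $V$.
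\end{cor}
\begin{proof}
Let $N \leq M$ be arithmetic. Case (i) is clear. In case (ii), the closed submodule $\overline{p_i(N)}$ is non-zero, so it equals $V_i$. The kernel of $\pi_i$ is a proper closed submodule, so it is trivial. Thus $N$ is a cocompact lattice in $V \cong A_S^d$, and it has finite index in the discrete group $M$.
\end{proof}

\section{Ascending chains}

We now pass from modules to groups. The following statement contains Theorem~\ref{thm:intro-chains}.

\begin{thm}\label{thm:chains}
Let $(G_1, V_1), \dots, (G_n, V_n)$ be affine pairs with $n \geq 3$, and set $G = \prod_i G_i$ and $V = \prod_i V_i$. Let $\Lambda \leq G$ be a cocompact lattice that projects injectively to each $G_i$, and such that $M = \Lambda \cap V$ is cocompact in $V$.
\begin{enumerate}[label=(\roman*)]
\item There are a global function field $K$, disjoint non-empty finite sets of places $S_1, \dots, S_n$ with union $S$, an integer $d \geq 1$ and closed embeddings $A_{S_i}^d \to V_i$, such that $M \cap A_S^d$ contains $\OO_S^d$ with finite index. Moreover, a finite index subgroup $\Lambda^0 \leq \Lambda$ normalizes $A_S^d$ and acts on it through $\GL_d(K)$.
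\item There is an infinite strictly ascending chain of lattices in $G$ starting with $\Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $U_i$ be an open normal subgroup of $G_i$ containing $V_i$, with $U_i/V_i$ compact. Since $M$ is cocompact in $\prod_i U_i$, the natural map $\varphi \colon \Lambda/M \to \prod_i G_i/U_i$ has finite kernel. Its image has finite index, because $\Lambda$ is cocompact. Hence the normal subgroup $H'_i = \varphi^{-1}(G_i/U_i)$ is finitely generated, and $[H'_i, H'_j]$ is finite for $i \neq j$. It follows that
$$H_i = \{h \in H'_i \mid h \text{ centralizes } H'_j \text{ for all } j \neq i\}$$
has finite index in $H'_i$. The group $H = \prod_i H_i$ maps onto a finite index subgroup $\Lambda^0/M$ of $\Lambda/M$, and acts on each $V_i$ by conjugation.

Since $V_i$ is an abelian tdlc group and a union of compact subgroups, each of its compact subsets generates a relatively compact subgroup. The group $H_{\neq i}$ acts on $V_i$ through the compact group $U_i/V_i$. Hence the $U_i$-conjugates of any compact open subgroup of $V_i$ generate an admissible subgroup. Thus $V$ is an affine system.

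If $C \leq V_i$ is a compact submodule, its normalizer in $G_i$ contains the projection of $\Lambda^0$, and is thus cocompact. The $G_i$-conjugates of $C$ then generate a relatively compact normal subgroup, so that $C$ is trivial. In particular $V_i$ is not compact, and $M \neq 0$. By Lemma~\ref{lem:basic}(iii), the module $M$ is irreducible. Theorem~\ref{thm:arith} provides an arithmetic submodule $N \leq M$. The maps $\pi_i$ are isomorphisms, since their kernels are compact submodules. Their inverses are the required embeddings. The discrete group $M \cap A_S^d$ contains the cocompact lattice $\OO_S^d$ of $A_S^d$, necessarily with finite index.

(ii) As in \cite[\S4]{CV}, we use a place outside $S$. Let $\mathfrak q$ be a non-zero prime ideal of $\OO_S$, and set $N_k = \mathfrak q^{-k}N \leq K^d \leq V$ for $k \geq 0$. The group $N_k$ is normalized by $\Lambda^0$, and the index $[N_k : N]$ is finite and tends to infinity with $k$. Set
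$$M_k = M + \sum_{\lambda \in \Lambda} \lambda N_k \lambda^{-1}.$$
The sum has finitely many distinct terms, and each of them has a finite index subgroup in $M$. So $[M_k : M]$ is finite. Moreover we have
$$[M_k : M] \geq [N_k : N_k \cap M] \geq [N_k : N] \big/ [M \cap A_S^d : N],$$
which tends to infinity. The groups $\Lambda_k = M_k \Lambda$ form an ascending sequence with $\Lambda_0 = \Lambda$ and $[\Lambda_k : \Lambda] = [M_k : M]$. They are thus lattices, and a subsequence is strictly ascending.
\end{proof}

\section{A non-arithmetic lattice with two factors}

The example is obtained by imposing one linear relation on each square of a product of two trees. It may be compared with the linear automata of \cite{CV2}. Its simplicity is proved by a cancellation argument of the kind used for the Cuntz algebras \cite{Cuntz}; see also \cite{RR} for a related result on free algebras.

Let $p$ be an odd prime. Let $H_1$ and $H_2$ be the free groups with bases $\{s_1, s_2\}$ and $\{u_1, u_2\}$ respectively, and let $H = H_1 \times H_2$. In $\FF_p[H]$, we set $x_i = s_i - 1$ and $y_j = u_j + 1$. We define $M$ as the left $\FF_p[H]$-module with one generator $e$ and four relations
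\begin{equation}\label{eq:rel}
x_i y_j e = \delta_{ij} e \qquad (i, j \in \{1, 2\}).
\end{equation}
Let $\mathcal T_i$ be the Cayley tree of $H_i$. For $h \in H_i$, let $[1, h]$ be the set of vertices of the geodesic from $1$ to $h$ in $\mathcal T_i$. We also set
$$L_1 = \FF_p[H_2]e \qquad \text{and} \qquad L_2 = \FF_p[H_1]e.$$

\begin{lem}\label{lem:basis}
The elements $he$ with $h \in H_1 \cup H_2$ form a basis of $M$. In particular $L_1 + L_2 = M$ and $L_1 \cap L_2 = \FF_p e$. Moreover, for $h_1 \in H_1$ and $h_2 \in H_2$, the element $h_1h_2e$ lies in the span of $\{ge \mid g \in [1, h_1] \cup [1, h_2]\}$.
\end{lem}
\begin{proof}
The module $M$ is the quotient of $\FF_p[H]$ by the span of the elements
$$h\big(s_iu_j + s_i - u_j - (1 + \delta_{ij})\big), \qquad h \in H, \ i, j \in \{1,2\}.$$
There is exactly one such element for each square of $\mathcal T_1 \times \mathcal T_2$. Its support consists of the four corners of that square, since $p$ is odd. Each square has a unique corner that is farthest from $(1, 1)$. This defines a bijection between the squares and the elements of $H \setminus (H_1 \cup H_2)$. The relations thus form a triangular system with respect to the distance from $(1,1)$, and all assertions follow by induction on that distance.
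\end{proof}

\begin{prop}\label{prop:simple}
The $\FF_p[H]$-module $M$ is simple.
\end{prop}
\begin{proof}
Let $N \leq M$ be a non-zero submodule.

We first show that $N$ meets $L_1$ or $L_2$ non-trivially. Let $0 \neq m \in N$, and write $m = re + r'e$ with $r \in \FF_p[H_1]$ and $r' \in \FF_p[H_2]$. If $m \notin L_1$, then the support of $r$ contains some $g \neq 1$. There are infinitely many $h \in H_1$ with $|hg| > |h|$. For each of them, Lemma~\ref{lem:basis} shows that the basis vector $hge$ occurs in $hm$. Hence $\FF_p[H_1]m$ is infinite. By the same lemma, its image in $M/L_2$ is finite. Thus $N \cap L_2 \neq 0$.

The relations \eqref{eq:rel} are symmetric in the $x_i$ and the $y_j$, and the substitution $s_i \leftrightarrow -u_i$ exchanges $x_i$ with $-y_i$. We may therefore assume that the left ideal
$$\mathfrak l = \{r \in \FF_p[H_1] \mid re \in N\}$$
is non-zero. We must show that $1 \in \mathfrak l$.

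We view $\FF_p[H_1]$ inside the power series ring $\FF_p\langle\!\langle x_1, x_2 \rangle\!\rangle$ by the Magnus embedding. Each $r \in \FF_p[H_1]$ can be written uniquely as
$$r = \varepsilon(r) + (\partial_1 r) x_1 + (\partial_2 r) x_2,$$
where $\varepsilon(r) \in \FF_p$ and the $\partial_j r \in \FF_p[H_1]$ are the Fox derivatives. Thus $\partial_j$ deletes the last letter of the monomials ending with $x_j$, and annihilates the other monomials. For a word $v$ in $x_1, x_2$, let $\partial_v$ be the composite of those operators that deletes the suffix $v$. We have
$$\partial_j(hs_i) = \partial_j h + \delta_{ij} h \qquad \text{and} \qquad \partial_j(hs_i^{-1}) = \partial_j h - \delta_{ij} hs_i^{-1}$$
for $h \in H_1$. So $\partial_j h$ lies in the span of $[1, h]$. Therefore, for each fixed $r$, the elements $\partial_v r$ span a finite-dimensional space.

If $\varepsilon(r) = 0$, then $y_j r e = (\partial_j r) e$ by \eqref{eq:rel}. Hence
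\begin{equation}\label{eq:fox}
\partial_j(\mathfrak l \cap \ker \varepsilon) \leq \mathfrak l \qquad (j = 1, 2).
\end{equation}
Choose a non-zero $r \in \mathfrak l$ whose lowest degree term has the smallest possible degree. By \eqref{eq:fox}, we have $\varepsilon(r) \neq 0$.

For $k \geq 1$, let $\mathcal C$ be the set of the $2^{k-1}$ words $x_1^k x_2 t x_2$, where $t$ is any word of length $k-1$. These words have the same length, and no non-empty proper suffix of one of them is a prefix of one of them. Consequently
$$\partial_v(wr) = w\, \partial_v r + \delta_{vw}\, \varepsilon(r) \qquad \text{for all } v, w \in \mathcal C.$$
This element lies in $\mathfrak l$ by repeated use of \eqref{eq:fox}, since $wr \in \mathfrak l$ has no term of degree less than $|v|$. For $k$ large, there is a non-trivial linear relation $\sum_{v \in \mathcal C} c_v \partial_v r = 0$. Choosing $w \in \mathcal C$ with $c_w \neq 0$, we obtain
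$$c_w \varepsilon(r) = \sum_{v \in \mathcal C} c_v \partial_v(wr) \in \mathfrak l.$$
Thus $1 \in \mathfrak l$, and $N = M$.
\end{proof}

\begin{thm}\label{thm:two}
The module $M$ embeds as an irreducible cocompact lattice, with dense projections, in an affine system $V_1 \times V_2$. It has no arithmetic submodule. The group $M \rtimes H$ is not residually finite, and it embeds as a cocompact lattice with dense injective projections in a product of two compactly generated tdlc groups.
\end{thm}
\begin{proof}
Let $\{i, j\} = \{1, 2\}$. By Lemma~\ref{lem:basis}, the subgroups $hL_i$ with $h \in H_i$ are commensurable with $L_i$. They are all $H_j$-invariant. Let $V_i$ be the completion of $M$ for the group topology in which their finite intersections form a basis of neighbourhoods of $0$. This is a tdlc group on which $H$ acts by topological automorphisms. The closure $O_i$ of $L_i$ is admissible, and $V_i/O_i = M/L_i$. The $H_i$-translates of $O_i$ are admissible and generate $V_i$. Thus $V_1 \times V_2$ is an affine system.

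The map $M \to V_i$ is non-zero, hence injective by Proposition~\ref{prop:simple}. The preimage of $O_1 \times O_2$ in $M$ is $L_1 \cap L_2$, which is finite. The map $M \to V_1/O_1 \times V_2/O_2$ is surjective, since $L_1 + L_2 = M$. So $M$ is a cocompact lattice in $V_1 \times V_2$. The elements with a finite $H_i$-orbit form a submodule that does not contain $e$. That submodule is zero, so $M$ is irreducible.

An arithmetic module $N$ has proper non-zero submodules, namely the modules $\mathfrak qN$ for the non-zero prime ideals $\mathfrak q$ of $\OO_S$. Hence the simple module $M$ has no arithmetic submodule. Since $M$ is infinite and simple, it lies in every finite index normal subgroup of $M \rtimes H$.

Finally, the action of $H_j$ on $V_i$ extends continuously to the profinite completion $\widehat{H_j}$, because the admissible subgroups exhaust $V_i$ and form a basis of neighbourhoods of $0$. The tdlc group $G_i = V_i \rtimes (H_i \times \widehat{H_j})$ is compactly generated, and $M \rtimes H$ embeds densely in it. The diagonal image of $M \rtimes H$ in $G_1 \times G_2$ is a cocompact lattice, since $M$ is a cocompact lattice in $V_1 \times V_2$ and $H$ is one in the quotient.
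\end{proof}

\begin{remark}
The module $M$ is rigid, by Propositions~\ref{prop:rigid} and~\ref{prop:simple}. By Lemma~\ref{lem:basis}, the rings $R_1$ and $R_2$ are the group algebras of $H_1$ and $H_2$, which satisfy no polynomial identity. Thus it is precisely Lemma~\ref{lem:growth} that fails in the absence of a third factor.
\end{remark}

\end{document}
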